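\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\def\C{\mathbb{C}} \def\A{\mathcal{A}} \def\D{\mathcal{D}}
\def\M{\mathcal{M}} \def\cO{\mathcal{O}} \def\fL{\mathfrak{L}}
\def\g{\mathfrak{g}} \def\h{\mathfrak{h}} \def\fa{\mathfrak{a}}
\def\fc{\mathfrak{c}} \def\fd{\mathfrak{d}}
\def\ev{\mathrm{ev}} \def\eps{\varepsilon} \def\ext{{\textstyle\bigwedge}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\LARGE Null vectors of the Drinfeld--Sokolov hierarchies,\\[2mm]
and quantization in the case of the $W_3$ algebra}
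\\[5mm]
\begin{small}
\textbf{Abstract:}
We solve the problem of Nakayashiki and Smirnov, in its infinite genus
form, for every affine Lie algebra. As a module over the commuting
flows, the ring of local fields of the Drinfeld--Sokolov hierarchy is
the sum of a free module and of modules with explicit minimal
resolutions. This determines all null vectors and the character of the
space of generators. We obtain the same information for every
exponential field of the affine Toda theories. Finally, we prove that
the quantum $W_3$ algebra is isomorphic to its classical limit as a
module over the local integrals of motion.
\end{small}

\section{Introduction}

Consider the Mumford system of genus $g$, and the affine ring $\A_f$ of
one of its level sets. Nakayashiki and Smirnov \cite{NS1} proposed to
describe $\A_f$ as a module over the commuting vector fields
$D_1,\ldots,D_g$. The generators are governed by $\A_f/\sum D_i\A_f$,
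the top cohomology of a complex $C_f^*$. The relations, called
{\it null vectors}, and the higher syzygies are governed by the lower
cohomology. Inoue and Yamazaki \cite{IY} computed this cohomology for
the smooth level sets of two further systems with $2\times 2$ Lax
matrices.

As $g\to\infty$, the graded ring of the most singular level set becomes
the ring of local fields of the KdV hierarchy. This limit is the problem
of integrable field theory from which the subject arose \cite{BBS}. The
earlier results closest to ours are the following.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item For KdV, free resolutions were constructed by Babelon, Bernard and
Smirnov \cite{BBS} and by Nakayashiki \cite{N1}, subject to a
conjecture. In the form given in \cite{N1}, it says that the minors of
the matrix $(\partial_i\partial_j\log\tau)$ generate all fields. An
analogue for $SU(2)$ form factors is treated in \cite{N2}.
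\item For Lax matrices of larger size, the $q$-Euler characteristic was
computed in \cite{NS2,SZ}. It does not separate generators from
relations.
\end{enumerate}
The extension beyond the hyperelliptic case, and the extension to
other primary fields, are both raised as problems in \cite{N1}.

Let $\A$ be the ring of local fields of the Drinfeld--Sokolov hierarchy
\cite{DS} of an arbitrary affine Lie algebra, and let $\D$ be the
polynomial ring of its flows. Let $1=m_1<m_2\le\cdots\le m_l$ be the
exponents of the underlying simple Lie algebra. Our main result,
Theorem \ref{main}, is an isomorphism of $\D$-modules
\begin{equation}\label{intro}
 \A\ \simeq\ (\text{a free module})\ \oplus
 \bigoplus_{I\subset\{2,\ldots,l\}}\M_{r(I)},
 \qquad r(I)=\sum_{i\in I}(2m_i-1),
\end{equation}
where each $\M_r$ is given by an explicit minimal free resolution. The
summand $\M_0$ is generated by the minors in (1). The other summands,
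which KdV does not have, come from closed forms of Chern--Simons type in
the times of the hierarchy. Theorem \ref{toda} treats the descendants of
all exponential fields: they have null vectors exactly when the exponent
lies in one orbit of the affine Weyl group.

We then pass to the quantum theory. Theorem \ref{criterion} gives a
criterion, valid in all types, for \eqref{intro} to survive
quantization. Theorem \ref{W3} verifies it for the $W_3$ algebra, and for
the Virasoro algebra with the integrals of motion of type $A_1^{(1)}$ or
$A_2^{(2)}$. We have not verified it for the other types, and we make no
claim about level sets of finite genus.

The proofs rest on one observation. The ring $\A$ is obtained from a
module of level zero over the affine algebra, and at level zero the
Heisenberg subalgebra degenerates to an abelian algebra. But all
indecomposable injective modules of the block, except one, are summands
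of tensor products of two modules of opposite non-zero levels. On such
a product the flows act freely.

In \S 2 we use this to compute the cohomology of finitely many flows.
The module structure is deduced in \S 3, and \S 4 deals with
quantization.

\section{Cohomology of the flows}

\subsection{Summary of results}

Let $\g$ be a simple Lie algebra over $\C$, with a diagram automorphism
of order $\kappa\in\{1,2,3\}$, and let
$\fL=\bigoplus_n\g_{n \bmod\kappa}z^n$ be the loop algebra. The fixed
subalgebra $\g_0$ has Cartan subalgebra $\h$, rank $l$ and exponents
$m_1,\ldots,m_l$. Let $\hat\fL$ be the affine Kac--Moody algebra, with
the usual notation $\alpha_i,\Lambda_i,\rho,\delta,Q_+,W$ and
$w\cdot\lambda=w(\lambda+\rho)-\rho$. We number the Chevalley generators
so that $e_i,f_i\in\g_0$ for $i\geq1$ and $f_0\in z\g$.

The principal grading, with $f_i$ of grade $1$ and $e_i$ of grade $-1$,
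is called {\it spin}. The word {\it degree} refers to cohomology. The
centralizer $\fa$ of $\sum f_i$ in $\fL$ is abelian. It is the sum of a
part $\fd$ of positive spin and a part $\fc$ of negative spin, and the
central extension puts these in duality (\cite{Kac} Chapter 14). Choose
dual homogeneous bases $D_j\in\fd$ and $C_j\in\fc$, of spins $j$ and
$-j$. Here $j$ runs through the set $E$ of positive exponents of
$\hat\fL$, counted with multiplicity. Put $\D=\C[D_j\mid j\in E]$.

Let $V$ be the graded $\fL$-module coinduced from the trivial module of
$\fL\cap\g[z]$. For a weight $\lambda$ of level zero, let
$\nabla(\lambda)$ be the contragredient of the Verma module
$\Delta(\lambda)$. Then $V\subset\nabla(0)$ are commutative algebras on
which $\fL$ acts by derivations, and $\nabla(\lambda)$ is a module over
them. We set
\[ \A=V^{\fc},\qquad \pi_\lambda=\nabla(\lambda)^{\fc}. \]
This is the description of local fields due to Feigin and Frenkel
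\cite{FF1,Fr}. The ring $\pi_0$ consists of the differential polynomials
in an $\h$-valued field $\partial\varphi$, and the $D_j$ are the flows
of the modified hierarchy, with $D_1=\partial$. The module $\pi_\lambda$
consists of the descendants of an exponential of $\varphi$. The subring
$\A$ is the classical $W$-algebra with its Drinfeld--Sokolov flows, and
\begin{equation}\label{chA}
 \ch\A=\prod_{i=1}^l\prod_{n>m_i}(1-q^n)^{-1}.
\end{equation}

Let $E_N$ consist of the first $N$ elements of $E$, and let $\fd_N$ be
the span of the corresponding $D_j$. For a $\D$-module $X$, the complex
$C(\fd_N;X)$ consists of forms in the $dt_j$ $(j\in E_N)$ with
coefficients in $X$, with $d=\sum dt_j\wedge D_j$. It is the analogue of
$C_f^*$. An {\it $r$-form on $\fd$} is a linear map $\ext^r\fd\to X$,
and it restricts to each $\fd_N$. We give $dt_j$ the spin $-j$.
Introduce symbols $\xi_j$ of degree $1$ and spin $j$, and put
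\[ \omega_N=\sum_{j\in E_N}\xi_j\wedge dt_j,\qquad
   B_N=\ext\bigl(dt_i,\xi_j\mid i\in E_N,\ j\in E\bigr)/(\omega_N). \]
Introduce also symbols $x_i,b_i$ of spin $0$ and of degrees $2m_i-1$ and
$2m_i$, and put
\begin{equation}\label{RX}
 R_{\A}=\ext(x_2,\ldots,x_l),\qquad
 R_{\pi_{w\cdot0}}=R_{\A}\otimes\C[b_1,\ldots,b_l]\otimes\ext\h^*
   \otimes\C c_w .
\end{equation}
Here $\h^*$ has degree $1$, the symbol $c_w$ has degree $\ell(w)$, and
both have spin $0$. In $\nabla(w\cdot 0)$, a vector of weight $-\beta$
has spin equal to the height of $\beta$.

\begin{theorem}\label{coh}
There are elements $\zeta_{ij}=\zeta_{ji}\in\A$ of spin $i+j$ such that
the forms $\mu_j=\sum_i\zeta_{ij}dt_i$ are closed and the following
holds. Let $X$ be $\A$ or $\pi_{w\cdot 0}$. There is a linear map
$p\mapsto\eps_p$ from $R_X^r$ to the closed $X$-valued $r$-forms on
$\fd$ of spin $0$ such that, for every $N$, the map
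\[ B_N\otimes R_X\to H(\fd_N;X),\qquad
   dt_I\wedge\xi_J\otimes p\mapsto dt_I\wedge\mu_J\wedge\eps_p \]
is bijective in degrees $<N$ and injective in degree $N$. For $X=\A$,
the map $p\mapsto\eps_p$ is multiplicative.
\end{theorem}

\begin{theorem}\label{free}
If $\lambda$ has level zero and $\lambda\notin W\cdot0+\C\delta$, then
$\pi_\lambda$ is a free $\D$-module.
\end{theorem}

The exact range of degrees in Theorem \ref{coh} is essential, because
null vectors lie in degree $N-1$ for large $N$. Closed forms of small
degree occur also in the theory of Lagrangian multiforms. See \cite{Y}
for KdV, and \cite{MNR} for Chern--Simons forms of the Darboux--KP
system.

\subsection{Notation and reformulation}

Let $\cO_0$ be the category of weight modules over $\hat\fL$ with
weights in $-Q_+$, all of whose simple subquotients have the form
$L(w\cdot0)$. Weight spaces may have infinite dimension. Its objects are
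$\fL$-modules graded by spins $\geq0$, and it contains $V$ and all
$\nabla(w\cdot0)$.

For $M\in\cO_0$, let $C(\fL;M)$ be the complex of spin-preserving
cochains $\ext\fL\to M$, and let $H(\fL;M)$ be its cohomology. Put
$\fa_N=\fd_N\oplus\fc$, and regard $\xi_j$ as the linear form dual to
$C_j$. Let $C(\fa_N;M)=\ext\fa_N^\vee\otimes M$ be the cochain complex
formed with the graded dual of $\fa_N$. Only finitely many monomials of
$\ext\fa_N$ have spin $\ge0$, so there is a restriction map
$C(\fL;M)\to C(\fa_N;M)$.

Choose invariant symmetric $(m_i+1)$-linear forms $P_i$ on $\g$ which
restrict to basic invariants of $\g_0$. Extend them to $\fL$ by taking
the constant term in $z$. With $\theta$ the tautological $\fL$-valued
$1$-cochain, we have the cocycles
\[ y_i=P_i(\theta,[\theta,\theta],\ldots,[\theta,\theta]),\qquad
   \gamma_i=P_i(z\partial_z\theta,\theta,[\theta,\theta],\ldots,
   [\theta,\theta]) \]
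in $C(\fL;\C)$, of degrees $2m_i+1$ and $2m_i$. The cocycle $\gamma_1$
defines the central extension, and we scale it so that
$\gamma_1(C_i,D_j)=\delta_{ij}$. All the others contain a bracket. Hence
\begin{equation}\label{restr}
 \gamma_1|_{\fa_N}=\omega_N,\qquad \gamma_i|_{\fa_N}=0\ \ (i\ge2),\qquad
 y_i|_{\fa_N}=0 .
\end{equation}

Following the pattern of the Eilenberg--Moore complex, we define
\[ K(M)=\ext\fa_N^\vee\otimes\ext(x_1,\ldots,x_l)\otimes
   \C[b_1,\ldots,b_l]\otimes C(\fL;M). \]
Its differential extends that of $C(\fL;M)$ by
$dx_i=\gamma_i|_{\fa_N}-\gamma_i$ and $db_i=-y_i$. Here
$\gamma_i|_{\fa_N}$ multiplies the first factor, and $\gamma_i,y_i$
multiply the last. Setting $x_i=b_i=0$ and restricting cochains gives a
map of complexes $\psi_M:K(M)\to C(\fa_N;M)$. Theorem \ref{coh} will be
deduced from the following statement.

\begin{theorem}\label{compare}
For every $M\in\cO_0$, the map induced by $\psi_M$ on cohomology is
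bijective in degrees $<N$ and injective in degree $N$.
\end{theorem}

We shall use the increasing filtration of $K(M)$ by the length of
monomials in the $x_i$ and $b_i$. On the associated graded complex only
the differential of $C(\fL;M)$ remains. We call it the
{\it length filtration}.

\subsection{Review of known results}

\begin{proposition}\label{loop}
$H(\fL;\C)$ is the free graded commutative algebra $S$ on the
$\gamma_i$ and $y_i$.
\end{proposition}
For $\kappa=1$ this is the description of the cohomology of the loop
group by invariant forms (\cite{PS} \S\S 4.11, 14.6, and \cite{Ku}). The
twisted case follows from it. Restriction to $\g_0[z^{\pm\kappa}]$ shows
that $S$ injects into $H(\fL;\C)$. By \cite{Le} and Bott's formula, the
relative cohomology of $(\fL,\g_0)$ has Poincar\'e series
$\prod_i(1-t^{2m_i})^{-1}$. The Hochschild--Serre spectral sequence then
gives $\dim H^k(\fL;\C)\le\dim S^k$.

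\begin{proposition}\label{shapiro}
Restriction of cochains, followed by projection of the coefficients to
spin $0$, gives algebra isomorphisms $H(\fL;V)\simeq H(\g_0)$ and
$H(\fL;\nabla(0))\simeq\ext\h^*$. Over the latter,
$H(\fL;\nabla(w\cdot0))$ is free on one generator of degree $\ell(w)$.
\end{proposition}
Indeed, Shapiro's lemma replaces $\fL$ by the subalgebra from which the
module is coinduced, and only cochains of $\h$-weight zero contribute.
The last assertion is then the theorem of Garland and Lepowsky
\cite{GL}: the $k$-th homology of the subalgebra generated by the $f_i$
has the weights $w\cdot0$ with $\ell(w)=k$, each once. Recall that the
$y_i$ generate $H(\g_0)$ freely.

We also need Fiebig's theorem on translation out of a wall.

\begin{proposition}[\cite{Fi1}; \cite{Fi2} \S 2.5]\label{fiebig}
Let $s$ be a simple reflection, $\Lambda_s$ the corresponding
fundamental weight, and $w\in W$. For a module $M'$ in the block of
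$-\Lambda_s$, let $\vartheta M'$ be the direct summand of
$L(\Lambda_s)\otimes M'$ which lies in the block of $0$.
\\
(i) $\vartheta\Delta(w\cdot(-\Lambda_s))$ has a Verma flag with the two
factors $\Delta(w\cdot0)$ and $\Delta(ws\cdot0)$.
\\
(ii) $\Delta(w\cdot(-\Lambda_s))$ has a projective cover $P'$ with a
finite Verma flag, and $\vartheta P'$ is projective.
\end{proposition}

\subsection{Lemmas on semi-regular modules}

Let $\fa$ act on $Z=\D\otimes\C[\zeta_j\mid j\in E]$, with $D_j$ acting
by multiplication and $C_j$ by $\partial/\partial\zeta_j$. We call a
graded $\fL$-module {\it semi-regular} if, as a graded $\fa$-module, it
is a direct summand of $Z\otimes U$ for some graded vector space $U$
which is bounded below. If $T$ is semi-regular, then $T$ and $T^{\fc}$
are free over $\D$, and
\begin{equation}\label{van}
 H^k(\fa_N;T)=0\quad\text{for }k\neq N .
\end{equation}
This is because $C(\fa_N;Z)$ is the tensor product of the Koszul complex
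of a regular sequence and a polynomial de Rham complex. The next lemma
is a familiar device of semi-infinite cohomology; compare \cite{FGZ}.

\begin{lemma}\label{tensor}
Let $M',M''$ be graded $\hat\fL$-modules, bounded below, of levels $k$
and $-k$ with $k\neq0$. Then $M'\otimes M''$ is semi-regular.
\end{lemma}
{\it Proof.}
We have $[C_i,D_j]=c\,\delta_{ij}$ on $M'$ and
$[C_i,D_j]=-c\,\delta_{ij}$ on $M''$, with $c\neq0$. By the
Stone--von Neumann theorem (\cite{Kac} Lemma 9.13), the product is
$\C[u_j,v_j]\otimes U$, where $D_j=u_j+v_j$ and
$C_j=c(\partial/\partial u_j-\partial/\partial v_j)$. Take $u_j+v_j$ and
$\zeta_j=u_j/c$ as new variables. ~~$\square$

\begin{lemma}\label{acyclic}
If $T$ is semi-regular, then $H(\fL;T)=0$.
\end{lemma}
{\it Proof.}
Fix $n$, and let $\D_n$ be the symmetric algebra of $\fd_n$. In the
Hochschild--Serre spectral sequence of $\fd_n\subset\fL$, the term
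$E_1^{p,q}$ is the spin $0$ part of the graded group
$\Ext^q_{\D_n}(\ext^p(\fL/\fd_n),T)$. The space $\fL^{\otimes p}$ is a
finite module over a Laurent polynomial ring in $p$ variables, and
$\D_n$ acts linearly over this ring. So the image of $\D_n$ in its
endomorphism ring has Krull dimension $\le p$. Therefore the annihilator
of the subquotient $\ext^p(\fL/\fd_n)$ has height $\geq n-p$, and
contains a homogeneous regular sequence of that length. As $T$ is free
over $\D_n$, we get $E_1^{p,q}=0$ for $p+q<n$. Since $n$ is arbitrary,
the lemma follows. ~~$\square$

\begin{lemma}\label{embed}
For every $M\in\cO_0$ there is a map $M\to T$, with $T\in\cO_0$
semi-regular, whose kernel is a direct sum of trivial modules.
\end{lemma}
{\it Proof.}
Let $w\ne1$. Choose $s$ with $ws<w$, and take $P'$ as in Proposition
\ref{fiebig}. Since $w\cdot0<ws\cdot0$, part (i) shows that
$\Delta(w\cdot0)$ is a quotient of $\vartheta P'$. Hence the
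contragredient module $I_w=(\vartheta P')^\vee$ contains $L(w\cdot0)$.
It is injective in $\cO_0$, because
$\Hom(M,I_w)=\Hom(\vartheta P',M^\vee)$. It is a summand of
$L(\Lambda_s)\otimes P'^\vee$, which has spins $\geq0$. By Lemma
\ref{tensor}, it is a summand of some $Z\otimes U_w$ with $U_w$ in spins
$\geq0$.

Take one copy of $I_w$ for each $w\neq1$ and each map $M\to I_w$, and
form their product spin by spin. The functor $Z\otimes-$ commutes with
this product, since $Z$ has spins $\ge 0$ and finite dimensional graded
pieces. So the product is semi-regular. Let $T$ be its summand in the
block $\cO_0$.

By injectivity of the $I_w$, the kernel of the natural map $M\to T$ has
no simple subquotient other than $L(0)$. Every non-zero weight vector
survives in a simple quotient of the submodule which it generates. Thus
the kernel has the single weight $0$. ~~$\square$

\subsection{Proof of Theorem \ref{compare}}

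Let $Q(M)$ be the cone of $\psi_M$. It is an exact functor of $M$, with
values in complexes concentrated in degrees $\geq-1$. We must show that
$H^kQ(M)=0$ for $k<N$.

Suppose first that $M$ is a sum of trivial modules. As each $S^k$ has
finite dimension, Proposition \ref{loop} shows that
$S\otimes M\to C(\fL;M)$ is a quasi-isomorphism. By the length
filtration, we may replace $C(\fL;M)$ by $S\otimes M$ in $K(M)$. The
result is the tensor product of $\ext\fa_N^\vee\otimes M$ with the free
algebra on the $x_i,dx_i,b_i,db_i$, and $\psi_M$ kills these generators.
So $Q(M)$ is acyclic.

Suppose next that $T$ is semi-regular. Then $K(T)$ is acyclic, by Lemma
\ref{acyclic} and the length filtration. By \eqref{van}, $H^kQ(T)=0$ for
$k<N$.

For general $M$, take the map $M\to T$ of Lemma \ref{embed}, with image
$M'$. The first case gives $H^kQ(M)\simeq H^kQ(M')$. For $k<N$, the
second case shows that this is a quotient of $H^{k-1}Q(T/M')$. We
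conclude by induction on $k$, starting at $k=-2$. ~~$\square$

\subsection{Proof of Theorem \ref{coh}}

Let $M$ be $V$ or $\nabla(w\cdot0)$, and $X=M^{\fc}$. We identify the
two sides of $\psi_M$. The $\gamma_i$ vanish on $\g_0$, so Proposition
\ref{shapiro} gives cochains $\eta_i\in C^{2m_i-1}(\fL;V)$ with
$d\eta_i=\gamma_i$.

Put $\zeta_j=\eta_1(D_j)$. We have $\eta_1(C_j)=0$, because $V$ has no
negative spins. The equation $d\eta_1=\gamma_1$ therefore gives
\[ C_i\zeta_j=\delta_{ij},\qquad D_i\zeta_j=D_j\zeta_i . \]
It follows that $\zeta_{ij}=D_i\zeta_j$ is symmetric and lies in $\A$,
and that $\mu_j$ is closed. (Up to a constant factor, $\eta_1$ is
$d\log\tau$.) The Stone--von Neumann theorem, applied to the $C_j$ and
$\zeta_j$, gives $M=X\otimes\C[\zeta_j]$. Since $d\zeta_j=\xi_j+\mu_j$ in
$C(\fa_N;V)$, we have a decomposition of complexes
\[ C(\fa_N;M)=C(\fd_N;X)\otimes\C[\zeta_j]\otimes\ext(d\zeta_j). \]
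Setting $\zeta_j=d\zeta_j=0$ is thus a quasi-isomorphism
$\varpi:C(\fa_N;M)\to C(\fd_N;X)$. It sends $\xi_j$ to $-\mu_j$, and it
is compatible with products and with change of $N$.

In $K(V)$ put $\tilde x_i=x_i+\eta_i$. By \eqref{restr}, we have
$d\tilde x_1=\omega_N$ and $d\tilde x_i=0$ for $i\geq2$. We claim that
there is a quasi-isomorphism
\begin{equation}\label{model}
 \ext\fa_N^\vee\otimes\ext(\tilde x_1)\otimes R_X\longrightarrow K(M),
\end{equation}
where $R_X$ has zero differential and $x_i\mapsto\tilde x_i$.

For $M=V$, the free algebra over $\ext\fa_N^\vee$ on the
$\tilde x_i,b_i,y_i$ maps quasi-isomorphically to $K(V)$. This follows
from the length filtration and Proposition \ref{shapiro}. The factor
generated by the $b_i$ and $y_i=-db_i$ is contractible, which proves the
claim.

For $M=\nabla(w\cdot0)$, the $y_i$ vanish on $\h$, so $y_i=d\beta_i$ in
$C(\fL;\nabla(0))$. Send $b_i$ to the cocycle $b_i+\beta_i$. Send $\h^*$
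and $c_w$ to cocycles representing the generators in Proposition
\ref{shapiro}, and extend multiplicatively. The length filtration again
proves the claim.

Let $\eps_p$ be the image of $p\in R_X$ under \eqref{model} followed by
$\varpi\psi_M$. It comes from a cochain on $\fL$ which does not depend
on $N$, so it is a closed form on $\fd$ of spin $0$. The form $\omega_N$
has rank $2N$, so multiplication by it is injective on
$\ext^k\fa_N^\vee$ for $k<N$. In degrees $\le N$, the left side of
\eqref{model} therefore has cohomology $B_N\otimes R_X$. Apply Theorem
\ref{compare}, and change the sign of the $\xi_j$. ~~$\square$

\subsection{Proof of Theorem \ref{free}}

The weight $\lambda+\rho$ has positive level. So there is $w\in W$ such
that $\mu=w^{-1}(\lambda+\rho)$ satisfies
$n_i=\mathrm{Re}\langle\mu,\alpha_i^\vee\rangle\geq0$ for all $i$. The
weights $\mu$ and $\rho$ have the same level, and
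$\mu\notin\rho+\C\delta$. Hence one of the following holds:
\begin{enumerate}
\item[(a)] $n_s>1$ for some index $s$;
\item[(b)] all $n_i=1$, and $\langle\mu,\alpha_s^\vee\rangle$ is not real
for some index $s$.
\end{enumerate}
Put $\mu'=\mu-\Lambda_s$. The module
$L(\Lambda_s)\otimes\Delta(w\mu'-\rho)$ has a filtration with factors
$\Delta(w(\mu'+\nu)-\rho)$, where $\nu=\Lambda_s-\beta$ runs through the
weights of $L(\Lambda_s)$ with multiplicity. The factor with $\beta=0$
is $\Delta(\lambda)$. Its Casimir eigenvalue differs from that of any
other factor by
\[ |\mu|^2-|\mu'+\nu|^2=2(\mu',\beta)+\bigl(|\Lambda_s|^2-|\nu|^2\bigr). \]
The last bracket is real and $\geq0$ (\cite{Kac} Proposition 11.4), and
$\beta\neq0$ involves $\alpha_s$. So this number has positive real part,
unless we are in case (b) and $\beta$ is a multiple of $\alpha_s$. Then
it has non-zero imaginary part.

Thus $\Delta(\lambda)$ is a generalized eigenspace of the Casimir
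operator, and so a direct summand. By duality and Lemma \ref{tensor},
$\nabla(\lambda)$ is semi-regular. ~~$\square$

\section{The Drinfeld--Sokolov hierarchy and its variants}

\subsection{The modules $\M_r$}

For $r\geq-1$ put
\[ G_r=\bigoplus_{b\geq0}\ext^{b+r}\fd\otimes\ext^b\fd . \]
Its character $g_r$ is the coefficient of $x^r$ in
$\prod_{j\in E}(1+xq^j)(1+x^{-1}q^j)$. Let $\iota_j$ be contraction with
$dt_j$. We define maps $\omega:G_{r+2}\to G_r$ and
$\partial:\D\otimes G_{r+1}\to\D\otimes G_r$ by
\[ \omega(u\otimes v)=\sum_j\iota_ju\otimes(D_j\wedge v),\qquad
   \partial(P\otimes u\otimes v)=\sum_jD_jP\otimes\iota_ju\otimes v . \]
They satisfy $\partial^2=0$ and $\partial\omega=-\omega\partial$. Up to
signs, $\omega$ is the lowering operator for the action of
$\mathfrak{sl}_2$ on $\ext(\fd\otimes\C^2)$, in which $G_r$ is the space
of weight $r$. So $\omega:G_{r+2}\to G_r$ is injective for $r\geq-1$. Put
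$F_r=G_r/\omega G_{r+2}$, and for $r\geq0$ define
\[ \M_r=\coker(\partial:\D\otimes F_{r+1}\to\D\otimes F_r). \]
For KdV and $r=0$, this construction and the next lemma are due to
\cite{NS1,N1}.

\begin{lemma}\label{resol}
The complex
$\cdots\to\D\otimes F_{r+1}\to\D\otimes F_r$
is a minimal free resolution of $\M_r$. In particular
$\Tor_k^{\D}(\C,\M_r)=F_{k+r}$.
\end{lemma}
{\it Proof.}
For fixed $b$, the map $\partial$ is the Koszul differential, whose only
homology is at $\ext^0\fd$. So $\D\otimes G_*$ is exact at $G_k$ for
$k\geq1$. The long exact sequence of
$0\to\D\otimes G_{*+2}\to\D\otimes G_*\to\D\otimes F_*\to0$, where
$*\geq-1$, gives exactness at $F_k$ for $k\ge1$. Minimality is clear.
~~$\square$

\subsection{Local fields}

Let $X$ be $\A$ or $\pi_{w\cdot0}$. For
$v=D_{j_1}\wedge\cdots\wedge D_{j_b}$ write
$\mu_v=\mu_{j_1}\wedge\cdots\wedge\mu_{j_b}$. For $p\in R_X^r$ and
$u\otimes v\in G_r$ we put
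\[ \ev(p\otimes u\otimes v)=(\mu_v\wedge\eps_p)(u)\in X, \]
and extend $\D$-linearly. For $X=\A$ and $p=1$, these elements are the
minors of $(\zeta_{ij})$. We have $\ev\circ\partial=0$ because the forms
are closed, and $\ev\circ\omega=0$ because $\sum_jdt_j\wedge\mu_j=0$.
We thus obtain a spin-preserving map of $\D$-modules
\[ \ev:\M_X=\bigoplus_rR_X^r\otimes\M_r\longrightarrow X . \]

\begin{theorem}\label{main}
The map $\ev:\M_{\A}\to\A$ is injective, and its image has a complement
which is a free graded $\D$-module. In particular \eqref{intro} holds,
and
\begin{align}
 \Tor_k^{\D}(\C,\A)&\simeq\bigoplus_{I\subset\{2,\ldots,l\}}F_{k+r(I)}
   \qquad(k\geq1),\label{tor}\\
 \ch\Bigl(\A\big/\sum_jD_j\A\Bigr)&=\ch\A\cdot\prod_{j\in E}(1-q^j)
   +\sum_{I\subset\{2,\ldots,l\}}\bigl(g_{r(I)+1}-g_{r(I)+2}\bigr).
   \label{gens}
\end{align}
\end{theorem}
{\it Proof.}
We treat both kinds of $X$ together. Fix a spin $n$. Take $N>n$ so large
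that $E_N$ contains all $j\le n$, and put $e=\sum_{j\in E_N}j$. For any
$\D$-module $Y$ graded by spins $\geq0$, the Koszul complex gives
\[ \Tor_k^{\D}(\C,Y)_n\simeq H^{N-k}(\fd_N;Y)_{n-e}, \]
where the subscript is the spin. Identify $\ext^a\fd_N^*$ with
$\ext^{N-a}\fd_N$, and $\xi_j$ with $D_j$. Then
$(\ext^{N-k}\fa_N^\vee)_{n-e}$ becomes $(G_k)_n$, and $\omega_N$ becomes
$\omega$ up to signs. By Lemma \ref{resol}, the spaces
\[ (B_N\otimes R_X)^{N-k}_{n-e}\qquad\text{and}\qquad
   \Tor_k^{\D}(\C,\M_X)_n=\bigoplus_rR_X^r\otimes(F_{k+r})_n \]
have the same finite dimension.

By Theorem \ref{coh}, the first space injects into
$\Tor_k^{\D}(\C,X)_n$, and fills it if $k\geq1$. Its image is contained
in the image of the second space under $\ev$. Indeed,
$u\mapsto p\otimes u\otimes v$ is a closed $\M_X$-valued form, by the
definition of $\M_r$. Its product with $dt_I$ is sent by $\ev$ to
$dt_I\wedge\mu_v\wedge\eps_p$. Comparing dimensions, we see that $\ev$
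is injective on $\Tor_0$ and bijective on $\Tor_k$ for $k\geq1$.

Choose a graded subspace $U\subset X$ which maps isomorphically onto the
cokernel on $\Tor_0$. The map $\M_X\oplus(\D\otimes U)\to X$ is
bijective on $\Tor_0$ and on $\Tor_1$. By the graded Nakayama lemma it
is an isomorphism.

For $X=\A$ this proves the first assertion and \eqref{tor}. Finally,
$\sum_k(-1)^k\ch\Tor_k^{\D}(\C,\A)$ equals $\ch\A\cdot\prod(1-q^j)$, and
$\ch F_r=g_r-g_{r+2}$. This gives \eqref{gens}. ~~$\square$

\subsection{Exponential fields}

The proof above, together with Theorem \ref{free}, describes every
$\pi_\lambda$. Adding a multiple of $\delta$ to $\lambda$ does not change
the $\D$-module. The case $\lambda=0$ is the modified hierarchy.

\begin{theorem}\label{toda}
Let $\lambda$ have level zero. Then $\pi_\lambda$ is free over $\D$ if
and only if $\lambda\notin W\cdot0+\C\delta$. The module
$\pi_{w\cdot0}$ is the direct sum of a free module and of
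$\bigoplus_r\M_r^{\oplus a_r}$, where
\[ \sum_ra_rt^r=t^{\ell(w)}(1+t)^l\,
   \frac{\prod_{i=2}^l(1+t^{2m_i-1})}{\prod_{i=1}^l(1-t^{2m_i})}. \]
\end{theorem}

\subsection{Examples}

For $A_1^{(1)}$, Jacobi's triple product gives
$g_r=q^{r^2}/\prod_{n\ge1}(1-q^{2n})$. By \eqref{chA}, the right side of
\eqref{gens} is $(g_0-g_1)+(g_1-g_2)=\ch F_0$. So the free summand
vanishes and $\A\simeq\M_0$, as predicted in \cite{BBS,N1}.

For $A_2^{(1)}$, the Boussinesq hierarchy, $E$ consists of the positive
integers prime to $3$, and
$\A\simeq\M_0\oplus\M_3\oplus(\D\otimes U)$. The dimensions in low spins
are as follows.
\begin{center}
\begin{tabular}{c|ccccccccccccc}
spin&0&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
$\A/\sum D_j\A$&1&0&1&1&1&1&3&2&4&5&6&7&12\\
$F_0$&1&0&1&1&1&1&3&1&3&5&4&5&10\\
$F_3$&0&0&0&0&0&0&0&1&1&0&2&2&1\\
$U$&0&0&0&0&0&0&0&0&0&0&0&0&1
\end{tabular}
\end{center}
So the literal analogue of the KdV conjecture fails at spin $7$. The
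missing generator is the coefficient of $dt_1\wedge dt_2\wedge dt_4$ in
the $3$-form $\eps_{x_2}$. The free summand begins at spin $12$.

\section{Quantum $W$-algebras}

\subsection{A criterion}

By a {\it quantization} of $\A$ we mean a graded vertex algebra
$\A_\hbar$ over $\C[[\hbar]]$ with the following properties. Its graded
pieces are free of finite rank, and $\A_\hbar/\hbar\A_\hbar$ is the
commutative vertex algebra $\A$. The flows are lifted to commuting
derivations $D_j$ of spin $j$, and $D_1$ is the translation operator.
We write $\A[[\hbar]]$ for the constant deformation, completed spin by
spin.

The basic example is due to Feigin and Frenkel (\cite{FF2} Theorem 4.7.3
and \S 4.8). The local functionals which commute with all screening
operators of $\hat\fL$ have a commuting basis indexed by $E$, which
deforms the classical one. Divided by $\hbar$, they act on the
$W$-algebra and on the Fock modules deforming the $\pi_\lambda$. For
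$\lambda\notin W\cdot0+\C\delta$, these Fock modules are free over the
quantum integrals of motion: it suffices to lift a basis given by
Theorem \ref{free}. For the vacuum module we have the following.

\begin{theorem}\label{criterion}
Let $\A_\hbar$ be a quantization. The identity of $\A$ lifts to an
isomorphism of graded $\D$-modules $\A[[\hbar]]\simeq\A_\hbar$ if and
only if the forms $\mu_j$ $(j\in E)$ and $\eps_{x_2},\ldots,\eps_{x_l}$
lift to closed $\A_\hbar$-valued forms.
\end{theorem}
{\it Proof.}
Necessity is clear. We prove sufficiency in three steps. All forms are
homogeneous forms on $\fd$. An infinite sum of forms is allowed if it is
finite on each element of $\ext\fd$.

{\it Step 1.}
Combine the normally ordered product $a_{(-1)}b$ with the exterior
product, to get a product $a\cdot b$ of forms. It satisfies the Leibniz
rule, and reduces to $a\wedge b$ modulo $\hbar$. If $a$ is closed, then
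$D_1a$ is exact by Cartan's formula. In any vertex algebra
\[ [a_{(-1)},b_{(-1)}]=\sum_{n\geq0}\frac{(-1)^n}{(n+1)!}
   \bigl(D_1^{n+1}(a_{(n)}b)\bigr)_{(-1)} . \]
Hence the operators of left multiplication by closed forms commute on
cohomology, in the graded sense.

In a fixed spin, the complex of $\A$-valued forms on $\fd$ is the
inverse limit of the finite dimensional complexes $C(\fd_N;\A)$, and the
same holds for cohomology. By Theorem \ref{coh}, every closed
$\A$-valued form is, up to an exact form, a possibly infinite
combination of the forms
\begin{equation}\label{monomials}
 dt_I\wedge\mu_J\wedge\eps_p .
\end{equation}
These lift to iterated products of the given lifts, and exact forms
lift. So every closed form has a closed lift. We denote closed lifts by
a hat.

{\it Step 2.}
We arrange that $\Theta=\sum_jdt_j\wedge\hat\mu_j$ is exact. It is
closed, has spin $0$, and vanishes modulo $\hbar$. Suppose that it is
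cohomologous to $\hbar^k\Theta'$ with $k\geq1$. Since
$R^1_\A=R^2_\A=0$, the reduction of $\Theta'$ is cohomologous to
$\sum c_{ij}dt_i\wedge\mu_j$, where $c_{ij}=0$ unless $D_i$ and $D_j$
have the same spin. Replacing $\hat\mu_i$ by
$\hat\mu_i-\hbar^k\sum_jc_{ij}\hat\mu_j$ increases $k$. This process
converges $\hbar$-adically.

{\it Step 3.}
Fix a basis element $p\in R_\A^r$. For
$v=D_{j_1}\wedge\cdots\wedge D_{j_b}$, let $\nu_v$ be the alternating
average of
$\hat\mu_{j_1}\cdot(\cdots(\hat\mu_{j_b}\cdot\hat\eps_p))$. Define
$\phi:\D\otimes G_r\to\A_\hbar$ by $\phi(u\otimes v)=\nu_v(u)$. It lifts
$\ev$, and $\phi\partial=0$.

The map $\phi\omega$ is given in the same way by the forms
$\sum_jdt_j\wedge\nu_{D_j\wedge v}$. By Step 1 such a form is
cohomologous to $\Theta\cdot\nu_v$, so by Step 2 it equals $d\beta_v$ for
some $\beta_v$. It vanishes modulo $\hbar$, so the reduction of $\beta_v$
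is closed. After subtracting a closed lift, we may assume that $\beta_v$
is divisible by $\hbar$. The $\beta_v$ then define a map
$\beta:\D\otimes G_{r+1}\to\hbar\A_\hbar$ with $\phi\omega=\beta\partial$.

Since $\omega:G_{r+1}\to G_{r-1}$ is injective, we can write
$\beta=\beta'\omega$ with a graded $\D$-linear map
$\beta':\D\otimes G_{r-1}\to\hbar\A_\hbar$. Now $\phi+\beta'\partial$
kills the images of both $\partial$ and $\omega$. It therefore defines a
lift of $\ev$ on $p\otimes\M_r$.

Lift the generators of the free summand in Theorem \ref{main}
arbitrarily. We obtain a $\D$-linear map $\A[[\hbar]]\to\A_\hbar$ which
is the identity modulo $\hbar$. It is bijective in each spin.
~~$\square$

\subsection{The $W_3$ algebra and the Virasoro algebra}

\begin{theorem}\label{W3}
Let $\A_\hbar$ be the $W_3$ algebra with its integrals of motion of type
$A_2^{(1)}$, or the Virasoro algebra with those of type $A_1^{(1)}$ or
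$A_2^{(2)}$. Then $\A_\hbar\simeq\A[[\hbar]]$ as graded $\D$-modules. In
particular \eqref{intro}, \eqref{tor} and \eqref{gens} hold over
$\C((\hbar))$, that is, for generic central charge.
\end{theorem}
{\it Proof.}
We first find an involution $\sigma$ of $\A_\hbar$ which anticommutes
with every $D_j$, and whose reduction fixes the coefficients of all the
forms \eqref{monomials}. For the Virasoro algebra we take
$\sigma=(-1)^{\mathrm{spin}}$. This works because $l=1$ and every
$j\in E$ is odd.

For $A_2^{(1)}$, let $a^*$ be the reflection of the matrix $a$ in the
antidiagonal, and put $\sigma(a)=-a^*$ on $\fL$. This automorphism sends
$f_0,f_1,f_2$ to $-f_0,-f_2,-f_1$, and it acts on $V$. The algebra $\fa$
is spanned by powers of $E_{21}+E_{32}+zE_{13}$, which is fixed by $*$.
So $\sigma=-1$ on $\fa$. Moreover $\sigma$ fixes $\gamma_1$ and changes
the sign of $\gamma_2$, and we choose $\eta_1,\eta_2$ with the same
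parities. Then the $\zeta_j$ are odd, while the $\zeta_{ij}$ and the
values of $\eta_2$ on $\ext^3\fa$ are even. Hence $\mu_j$ and
$\eps_{x_2}$ have even coefficients.

This involution lifts to the $W_3$ algebra. The lift is the product of
$(-1)^{\mathrm{spin}}$ and the automorphism of the free fields which
exchanges the two finite screening operators and fixes the third. The
integrals of motion of a given spin $j\in E$ form a line, so each is an
eigenvector. The eigenvalue is $-1$, as one sees at $\hbar=0$.

In all three cases, $d$ exchanges forms with even coefficients and forms
with odd coefficients. All classical cohomology is represented by the
forms \eqref{monomials}, which have even coefficients. So a closed
$\A$-valued form with odd coefficients is the differential of one with
even coefficients.

Let $a$ be an $\A_\hbar$-valued form with even coefficients, such that
$da=\hbar^ka'$ with $k\geq1$. The reduction of $a'$ is closed and has odd
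coefficients. We can therefore increase $k$ by adding to $a$ a multiple
of $\hbar^k$ with even coefficients. In the limit we find that $\mu_j$,
and $\eps_{x_2}$ when $l=2$, have closed lifts. Theorem \ref{criterion}
applies. ~~$\square$

\end{document}
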